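\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{introdefinition}[introtheorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introremark}[introtheorem]{Remark}
\newtheorem{introquestion}[introtheorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\PC}{\mathbf{P}\mathcal{C}}
\newcommand{\dH}{\mathbf{d}}
\newcommand{\Sq}{\mathcal{S}}
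\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}

\title{Convexity in the variety of actions \\ on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which functions on a hyperbolic group are length functions of convex cocompact actions on real hyperbolic spaces of finite or infinite dimension, and whether such functions can be averaged.

Our main result is an exact criterion for invariant kernels $\psi$ that grow linearly and whose mixed second differences are square-summable with an exponential weight. The kernel $\exp(s\psi)$ is of hyperbolic type for some $s>0$ if and only if $\psi$ is coercive on square-summable $1$-chains modulo cycles.

The corresponding part of the variety of actions is therefore convex. It contains every convex cocompact action whose limit set has dimension less than $2$. For a closed surface group, it also contains the Hilbert length function of every Hitchin representation and the length function of every negatively curved metric.

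Convexity fails in high dimension. If two convex cocompact actions are jointly Zariski dense and the sum of their distances has critical exponent greater than $2$, then no proper average of their length functions comes from an action on any real hyperbolic space.
\end{abstract}

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\Hyp^\kappa$ be the real hyperbolic space of dimension $\kappa$, with distance $\dH$, and let $\omega$ be the countable infinite cardinal. Duchesne and Simon \cite{DS} gather the actions of a group $\Gamma$ on all these spaces into one variety $\PC(\Gamma)$. They prove that a class with non-zero length function is determined by that function up to scale. This leaves the problem of finding which length functions occur. Two of their questions concern it:
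\begin{enumerate}
\item For which distances $\psi$ is $\exp(s\psi)$ a kernel of hyperbolic type for some $s>0$?
\item Can kernels of hyperbolic type be averaged, so as to connect points of $\PC(\Gamma)$?
\end{enumerate}
We answer the first question for a class of invariant kernels on hyperbolic groups. We deduce that length functions can be averaged when limit sets are small, and we prove that this can fail when they are large.

\subsection*{A criterion for hyperbolic type, and averages of actions}
\addcontentsline{toc}{subsection}{A criterion for hyperbolic type, and averages of actions}

A symmetric kernel $K\ge 0$ on a set, equal to $1$ on the diagonal, is of \emph{hyperbolic type} when $K(o,x)K(o,y)-K(x,y)$ is of positive type for every point $o$. Equivalently, $K(x,y)=\cosh\dH(u_x,u_y)$ for points $u_x$ of some $\Hyp^\kappa$ \cite{MP}. A left-invariant such kernel on $\Gamma$ yields an action with length function $\gamma\mapsto\lim\frac1n\log K(1,\gamma^n)$. Two kernels define the same point of $\PC(\Gamma)$ when their logarithms are proportional up to a bounded error.

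Let $\Gamma$ be a non-elementary hyperbolic group with a finite symmetric generating set $S$, word length $|\cdot|$ and word metric $d$. Let $E$ be the set of oriented edges $e=(e^-,e^+)$ of its Cayley graph. A finitely supported $c\colon E\to\R$ has boundary $\partial c=\sum c(e)(\delta_{e^+}-\delta_{e^-})$. For a finitely supported $\lambda\colon\Gamma\to\R$ of total mass $0$, put
\[
\|\lambda\|_\partial=\inf\{\|c\|_{2} : \partial c=\lambda\}.
\]
For a function $\varphi$ and a kernel $\psi$ we write $\lambda(\varphi)=\sum\lambda(x)\varphi(x)$ and $\psi(\lambda,\lambda')=\sum\lambda(x)\lambda'(y)\psi(x,y)$.

\begin{introdefinition}[undistorted, tempered, coercive]
Let $\psi$ be a symmetric left-invariant kernel on $\Gamma$ vanishing on the diagonal. Its mixed second difference is the matrix
\[
A_\psi(e,f)=\psi(e^+,f^-)+\psi(e^-,f^+)-\psi(e^-,f^-)-\psi(e^+,f^+)\qquad(e,f\in E).
\]
We say that $\psi$ is
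\begin{itemize}
\item \emph{undistorted} when $\psi\ge\varepsilon d$ for some $\varepsilon>0$;
\item \emph{tempered} when, for some $\alpha>0$, the sum $\sum_f \exp(\alpha\, d(e^-,f^-))A_\psi(e,f)^2$ is finite for all $e$;
\item \emph{coercive} when $-\psi(\lambda,\lambda)\ge\beta\|\lambda\|_\partial^2$ for some $\beta>0$ and all $\lambda$ of total mass $0$.
\end{itemize}
\end{introdefinition}

These conditions do not depend on $S$. Coercivity is a uniform version of conditionally negative type.

\begin{introtheorem}[criterion for hyperbolic type]\label{thm:criterion}
Let $\psi$ be tempered and undistorted. Then $\exp(s\psi)$ is of hyperbolic type for some $s>0$ if and only if $\psi$ is coercive. In that case it is of hyperbolic type for all small $s>0$, and the associated actions are convex cocompact.
\end{introtheorem}

Being of hyperbolic type is a condition on the signature of a quadratic form, and it does not behave well under sums or products. Coercivity, on the other hand, is an open convex condition on tempered kernels. Let $\PC_t(\Gamma)\subset\PC(\Gamma)$ be the set of classes of kernels of hyperbolic type whose logarithm is tempered and undistorted.

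Recall that the critical exponent of an action is the abscissa of convergence of the series $\sum_\gamma\exp(-s\,\dH(o,\gamma o))$. For a convex cocompact action, it is the Hausdorff dimension of the limit set.

\begin{introcorollary}[convexity below dimension $2$]\label{cor:convex}
Let $K_1,\dots,K_r$ be invariant kernels of hyperbolic type whose logarithms are tempered and undistorted. There is $s>0$ such that $K_1^{a_1}\cdots K_r^{a_r}$ is of hyperbolic type whenever $a_i\ge0$ and $\sum a_i\le s$. Hence $\PC_t(\Gamma)$ is path connected if it is non-empty, and its length functions form a convex subset of $\mathbf{P}\R^\Gamma$.

The set $\PC_t(\Gamma)$ contains every convex cocompact action, on any $\Hyp^\kappa$, with critical exponent less than $2$. In particular, every convex combination of length functions of convex cocompact actions of $\Gamma$ on $\Hyp^3$ is proportional to the length function of a convex cocompact action on $\Hyp^\omega$.
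\end{introcorollary}

The actions on $\Hyp^3$ need not lie in the same component of the classical deformation space.

\subsection*{Hitchin representations and negatively curved surfaces}
\addcontentsline{toc}{subsection}{Hitchin representations and negatively curved surfaces}

The criterion also produces actions from length functions of a different origin. Let $\Sigma$ be a closed orientable surface of genus at least $2$. The \emph{Hilbert length function} of a Hitchin representation $\rho\colon\pi_1\Sigma\to\PSL_n(\R)$ sends $\gamma$ to the logarithm of the ratio between the largest and smallest moduli of eigenvalues of $\rho(\gamma)$.

\begin{introtheorem}[higher Teichm\"uller spaces in rank one]\label{thm:surface}
Each of the following is proportional to the length function of a convex cocompact action of $\pi_1\Sigma$ on $\Hyp^\omega$:
\begin{enumerate}
\item the Hilbert length function of any Hitchin representation into $\PSL_n(\R)$, for any $n\ge2$;
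\item the marked length spectrum of any smooth negatively curved Riemannian metric on $\Sigma$;
\item any convex combination of such functions and of quasi-Fuchsian length functions.
\end{enumerate}
All these actions lie in $\PC_t(\pi_1\Sigma)$.
\end{introtheorem}

This contrasts with dimension $3$. Fricker and Furman \cite{FF} proved that a negatively curved metric and a quasi-Fuchsian representation have proportional length functions only when both come from Teichm\"uller space.

\subsection*{An obstruction to averaging}
\addcontentsline{toc}{subsection}{An obstruction to averaging}

Some restriction on the size of the limit sets is necessary in Corollary~\ref{cor:convex}.

\begin{introtheorem}[averages that are not realized]\label{thm:obstruction}
For $i=1,2$, let $\rho_i$ be a convex cocompact action of $\Gamma$ on $\Hyp^{n_i}$, where $2\le n_i<\infty$. Let $\ell_i$ be its length function and put $d_i(\gamma)=\dH(o_i,\rho_i(\gamma)o_i)$. Assume that the Zariski closure of $(\rho_1,\rho_2)(\Gamma)$ contains $\SO^\circ(n_1,1)\times\SO^\circ(n_2,1)$, and that the abscissa of convergence $h$ of $\sum_\gamma e^{-s(d_1(\gamma)+d_2(\gamma))}$ satisfies $h>2$.

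Then for all $a_1,a_2>0$, no action of $\Gamma$ on any $\Hyp^\kappa$ has length function $a_1\ell_1+a_2\ell_2$.
\end{introtheorem}

This applies to a closed hyperbolic manifold of dimension at least $6$ and a small bending of it (Example~\ref{eg:bending}). The two actions are joined by a path, yet the open segment between their length functions misses the variety entirely. So there is no general averaging operation on kernels of hyperbolic type that averages their length functions, even up to scale.

\subsection*{Relations to other works, and some questions}
\addcontentsline{toc}{subsection}{Relations to other works, and some questions}

\begin{introremark}[earlier constructions]
Kernels of hyperbolic type and their stability under powers $t\le1$ are due to Monod and Py \cite{MP}. Exponentials of distances were known to be of hyperbolic type for trees \cite{BIM} and, with a restriction on the exponent, for real hyperbolic spaces \cite{Mon}. Xu \cite{Xu} proved that convex cocompactness is an open condition in infinite dimension, and obtained new actions of surface groups by bending. Criteria in terms of boundary cross-ratios are given in \cite{DS,Rui}; they reduce the problem to the conditional negativity of a non-linear expression.

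Convex combinations always exist in the larger space of metric structures of \cite{Rey,CR}. Our results say when they can be taken among real hyperbolic actions. For $\psi$ of conditionally negative type, the kernels $\exp(-s\psi)$ underlie Boucher's complementary series \cite{Bou}. Theorem~\ref{thm:criterion} concerns the opposite sign of $s$.
\end{introremark}

\begin{introremark}[borrowed tools]
The norm $\|\cdot\|_\partial$ is dual to the Dirichlet norm, whose boundary theory is that of Bourdon and Pajot \cite{BP}. We use the rapid decay property of hyperbolic groups \cite{Jol,Har}. Section~\ref{sec:sufficient} uses conjugation by exponential weights, as in Combes and Thomas \cite{CT}. Section~\ref{sec:obstruction} uses measures with vanishing moments, as in wavelet theory.
\end{introremark}

\begin{introquestion}[the remaining range]
We do not describe the non-tempered part of $\PC(\Gamma)$. In particular, a gap remains between Corollary~\ref{cor:convex} and Theorem~\ref{thm:obstruction}. For free groups and surface groups, is $\ell_1+\ell_2$ realized up to scale whenever $h<2$? Does averaging hold for all convex cocompact actions on $\Hyp^4$ and $\Hyp^5$?
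\end{introquestion}

\subsection*{Conventions and notations}

The letters $C$ and $\varepsilon$ denote positive constants that may change from line to line. We write $a\asymp b$ when $a/b$ is bounded above and below. Points of $\Hyp^\kappa$ are unit future vectors for a form $\langle\cdot,\cdot\rangle$ of signature $(1,\kappa)$, so that $\langle u,v\rangle=\cosh\dH(u,v)$. An action of $\Gamma$ is convex cocompact if and only if its orbit maps are quasi-isometric embeddings \cite[Theorem 1.1]{Xu}. We write $[x,y]$ for an oriented geodesic from $x$ to $y$.

\section{Tempered kernels on hyperbolic groups}

\subsection{Rapid decay}

Let $\Sq$ be the set of functions $k\colon\Gamma\to\R_{\ge0}$ such that $\sum e^{\alpha|\gamma|}k(\gamma)^2<\infty$ for some $\alpha>0$. It is stable under sums, inversion, and left and right translations. Its elements decay exponentially.

A matrix $M$ whose rows and columns are indexed by $\Gamma$ or $E$ is \emph{dominated} by $k$ when $|M(x,y)|\le k(x^{-1}y)$, an edge being replaced by its origin. Thus $\psi$ is tempered exactly when $A_\psi$ is dominated by an element of $\Sq$.

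Hyperbolic groups have the rapid decay property \cite{Jol,Har}: there are $C$ and $r$ such that convolution by $k$ on $\ell^2(\Gamma)$ has norm at most $C(\sum(1+|\gamma|)^{r}k(\gamma)^2)^{1/2}$. We use it in the following form.

\begin{lemma}[dominated matrices are bounded]\label{lem:RD}
A matrix dominated by $k\in\Sq$ defines a bounded operator between the corresponding $\ell^2$ spaces, with norm bounded in terms of $k$.
\end{lemma}

Let $Z\subset\ell^2(E)$ be the closure of the finitely supported chains with zero boundary, and let $\Pi$ be the orthogonal projection onto $Z^\perp$. For finitely supported $c$,
\begin{equation}\label{eq:form}
\|\partial c\|_\partial=\dist(c,Z)=\|\Pi c\|,\qquad \langle A_\psi c,c\rangle=-\psi(\partial c,\partial c).
\end{equation}
If $\psi$ is tempered, then $A_\psi$ is a bounded self-adjoint operator vanishing on $Z$. Coercivity then means $A_\psi\ge\beta\Pi$.

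\subsection{Sums along geodesics}

Fix a tempered $\psi$, with $A=A_\psi$ dominated by $k\in\Sq$. Put
\[
G(x,y)=\psi(1,x)+\psi(1,y)-\psi(x,y).
\]
Then $G(x,1)=0$ and
\begin{equation}\label{eq:ddG}
G(e^+,f^+)-G(e^+,f^-)-G(e^-,f^+)+G(e^-,f^-)=A(e,f).
\end{equation}
For edges $e,f$ with origins $x,y$, summing \eqref{eq:ddG} along a geodesic gives
\[
p(e,f):=G(e^+,y)-G(x,y)=\sum_{g\in[1,y]}A(e,g).
\]

\begin{lemma}[first differences factor through a median]\label{lem:median}
The function $p$ is bounded, and $|\psi(z,x)-\psi(z,y)|\le C\,d(x,y)$ for all $x,y,z$. Moreover, there is $k_1\in\Sq$, depending only on $k$, with the following property. For all edges $e,f$ with origins $x,y$, some vertex $m\in[x,y]$ satisfies
\[
|p(e,f)|\le k_1(m^{-1}x),\qquad |p(f,e)|\le k_1(m^{-1}y).
\]
\end{lemma}

\begin{proof}
A geodesic has at most $2j+1$ vertices within distance $j$ of $x$, and $k$ decays exponentially. So $p$ is bounded. Since $p(e,e)=\psi(1,e^+)-\psi(1,e^-)-\frac12A(e,e)$, the Lipschitz bound holds for $z=1$, hence for all $z$ by invariance.

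Choose $m\in[x,y]$ at uniformly bounded distance from $[1,x]$ and from $[1,y]$. By hyperbolicity, there is a uniform $C_0$ such that every vertex $z$ of $[1,y]$ satisfies
\[
d(x,z)\ge d(x,m)+d(m,z)-C_0.
\]
For each $j$, boundedly many of these vertices have $d(m,z)=j$. Hence $|p(e,f)|\le Ck_0(m^{-1}x)$, where
\[
k_0(x)=\sum_{j\ge0}\Big(\sum_{z\in V_j(x)}k(x^{-1}z)^2\Big)^{1/2},\qquad
V_j(x)=\{z: |z|=j,\ |x^{-1}z|\ge|x|+j-C_0\}.
\]
The same holds with $e$ and $f$ exchanged. It remains to see that $k_0\in\Sq$. For $\alpha>0$, the Cauchy--Schwarz inequality gives
\[
\sum_xe^{\alpha|x|}k_0(x)^2\le C\sum_{x,j}\ \sum_{z\in V_j(x)}e^{\alpha(|x|+|z|)}k(x^{-1}z)^2 .
\]
If such a pair $(x,z)$ has $x^{-1}z=\gamma$, then $x^{-1}$ lies at bounded distance from $[1,\gamma]$. There are thus at most $C(1+|\gamma|)$ such pairs. The sum is at most $C\sum(1+|\gamma|)e^{\alpha|\gamma|}k(\gamma)^2$, which is finite for small $\alpha$.
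\end{proof}

\section{From coercivity to hyperbolic type}\label{sec:sufficient}

This section proves one direction of Theorem~\ref{thm:criterion}, with uniform constants.

\begin{proposition}[coercive implies hyperbolic type]\label{prop:sufficient}
Suppose that $A_\psi$ is dominated by $k\in\Sq$ and that $A_\psi\ge\beta\Pi$ with $\beta>0$. There is $s_0>0$, depending only on $\Gamma,S,k,\beta$, such that $\exp(s\psi)$ is of hyperbolic type for $0<s\le s_0$.
\end{proposition}

\begin{proof}
By invariance it suffices to treat the base point $1$, that is, to show that $1-e^{-sG}$ is of positive type. This kernel vanishes when one variable is $1$. So it suffices to test it on measures of total mass $0$, which are the boundaries of finitely supported chains $c$.

\emph{Step 1: Expansion of the second difference.}
Let $e,f$ be edges with origins $x,y$. Abbreviate $p=p(e,f)$, $q=p(f,e)$ and $A=A(e,f)$. By \eqref{eq:ddG}, the values of $G$ at $(e^+,y)$, $(x,f^+)$ and $(e^+,f^+)$ exceed $G(x,y)$ by $p$, $q$ and $p+q+A$. Let $w$ be the operator of multiplication by $w(e)=\exp(-s\psi(1,e^-))$. Coercivity gives $\psi\ge0$, so $0<w\le1$. A direct computation yields
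\begin{equation}\label{eq:B}
(1-e^{-sG})(\partial c,\partial c)=\langle B_swc,wc\rangle,
\end{equation}
where $B_s$ is the symmetric matrix
\[
B_s(e,f)=e^{s\psi(x,y)}\Big[e^{-s(p+q)}(1-e^{-sA})-(1-e^{-sp})(1-e^{-sq})\Big].
\]
Since $p,q,A$ are bounded and $\psi\le Cd$, we have for $s\le1$
\[
|B_s(e,f)-sA(e,f)|\le Cs^2e^{Csd(x,y)}\Big((1+d(x,y))|A|+|pq|\Big).
\]
For small $s$, the part involving $|A|$ is $s^2$ times a matrix dominated by a fixed element of $\Sq$. For the other part, Lemma~\ref{lem:median} gives
\[
e^{Csd(x,y)}|pq|\le\sum_{m\in\Gamma}H(x,m)H(y,m),\qquad H(x,m)=e^{Csd(x,m)}k_1(m^{-1}x).
\]
For small $s$, the matrix $H$ is dominated by a fixed element of $\Sq$. Lemma~\ref{lem:RD} therefore shows that
\begin{equation}\label{eq:Bestimate}
\|B_s-sA\|\le Cs^2.
\end{equation}
The polarized form of \eqref{eq:B} shows that $wB_swz=0$ for every finitely supported cycle $z$. As $w$ is bounded and injective, $B_s$ vanishes on $wZ$.

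\emph{Step 2: Conjugation by the weight.}
Put $A_s(e,f)=w(e)A(e,f)/w(f)$. By the Lipschitz bound on $\psi$,
\[
|A_s(e,f)-A(e,f)|\le Cs\,d(x,y)e^{Csd(x,y)}|A(e,f)|.
\]
So $\|A_s-A\|\le Cs$ for small $s$, and $A_sw=wA$.

The kernel of $A$ is $Z$, and the rest of its spectrum lies in $[\beta,\|A\|]$. Choose a contour in the complex plane surrounding this interval but not $0$. Then $\Pi=\frac1{2\pi i}\oint(\zeta-A)^{-1}d\zeta$. For small $s$, the same integral for $A_s$ defines an idempotent $\Pi_s$ with
\[
\|\Pi_s-\Pi\|\le Cs,\qquad \Pi_sw=w\Pi.
\]

\emph{Step 3: Positivity.}
Given $c$, put $v=w\Pi c$. Then $\Pi_sv=v$, so $\|\Pi v\|\ge(1-Cs)\|v\|$. Since $wc-v\in wZ$, estimate \eqref{eq:Bestimate} gives
\[
\langle B_swc,wc\rangle=\langle B_sv,v\rangle\ge\big(s\beta(1-Cs)^2-Cs^2\big)\|v\|^2 .
\]
This is non-negative for small $s$.
\end{proof}

\section{From hyperbolic type to coercivity}

\subsection{Klein coordinates}

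In this subsection and the next, $\psi$ is tempered and undistorted, and $K=e^\psi$ is of hyperbolic type. Write $K(x,y)=\langle u_x,u_y\rangle$, where $\Gamma$ acts on $\Hyp^\kappa$ with $\gamma u_x=u_{\gamma x}$. We have $\psi\le\dH(u_x,u_y)\le\psi+\log2$ and $\psi\asymp d$. So $x\mapsto u_x$ is a quasi-isometric embedding.

Fix a ball $F\subset\Gamma$ centred at $1$, to be chosen later. For $y\in\Hyp^\kappa$ put
\[
t_z(y)=\frac{\langle y,u_z\rangle}{\langle y,u_1\rangle},\qquad T(y)=(t_z(y))_{z\in F}.
\]
The map $T$ takes values in a compact box $Q\subset(0,\infty)^F$, and sends geodesic segments to straight segments. For a function $\Phi$ on $Q$ and $\gamma\in\Gamma$, define a function on $\Gamma$ by
\[
\Phi^\gamma(x)=\Phi(T(u_{\gamma^{-1}x})).
\]
Below, $\lambda$ is finitely supported with total mass $0$. We compare the numbers $\lambda(\Phi^\gamma)$ with both sides of the coercivity inequality.

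\begin{lemma}[Lipschitz functions]\label{lem:lipschitz}
If functions $\Phi_\gamma\in C^1(Q)$ satisfy $\|\nabla\Phi_\gamma\|_\infty\le\eta$, then
\[
\sum_\gamma\lambda(\Phi_\gamma^\gamma)^2\le C\eta^2\|\lambda\|_\partial^2,
\]
where $C$ does not depend on $\eta$ or on the functions.
\end{lemma}

\begin{proof}
For an edge $e$ we have $\log t_z(u_{e^+})-\log t_z(u_{e^-})=-\sum_{g\in[1,z]}A(e,g)$. So there is $k_2\in\Sq$ with $|T(u_{e^+})-T(u_{e^-})|\le k_2(e^-)$. If $\lambda=\partial c$, then
\[
|\lambda(\Phi_\gamma^\gamma)|\le\eta\sum_ek_2(\gamma^{-1}e^-)|c(e)|.
\]
Apply Lemma~\ref{lem:RD} and take the infimum over $c$.
\end{proof}

\begin{lemma}[polynomials]\label{lem:polynomial}
For every polynomial $P$ on $Q$ there is $C_P$ such that
\[
\sum_\gamma\lambda(P^\gamma)^2\le-C_P\,\psi(\lambda,\lambda).
\]
\end{lemma}

\begin{proof}
Endow $u_1^\perp$ with the positive scalar product $\xi\cdot\xi'=-\langle\xi,\xi'\rangle$. Write $y/\langle y,u_1\rangle=u_1+\xi(y)$, so that $\xi$ identifies $\Hyp^\kappa$ with the open unit ball of $u_1^\perp$. In the Hilbert sum of the symmetric tensor powers of $u_1^\perp$ of positive degree, put
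\[
b(y)=\sum_{n\ge1}\frac{\xi(y)^{\otimes n}}{\sqrt n}.
\]
Then $b(y)\cdot b(y')=-\log(1-\xi(y)\cdot\xi(y'))$, whence $\|b(y)-b(y')\|^2=2\log\langle y,y'\rangle$. The vectors $b(y)$ are total and $b(u_1)=0$. So there is an orthogonal representation $\pi$ with $b(\gamma y)=\pi(\gamma)b(y)+b(u_\gamma)$. The vector $b(\lambda)=\sum\lambda(x)b(u_x)$ has squared norm $-\psi(\lambda,\lambda)$.

We have $t_z(y)=K(1,z)(1-\xi(y)\cdot\xi(u_z))$. Therefore $P(T(y))=b(y)\cdot v$ up to an additive constant, where $v$ is a finite sum of symmetric tensors in the vectors $\xi(u_z)$, $z\in F$. It follows that $P(T(\gamma^{-1}y))=b(y)\cdot\pi(\gamma)v$ up to an additive constant, and so
\[
\lambda(P^\gamma)=b(\lambda)\cdot\pi(\gamma)v .
\]
It suffices to show that the Gram matrix of the vectors $\pi(\gamma)v$ is bounded. By Lemma~\ref{lem:RD}, it is enough to check that $\gamma\mapsto|\pi(\gamma)v\cdot v|$ lies in $\Sq$.

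The number $\pi(\gamma)v\cdot v$ is a fixed linear combination of derivatives of positive order of $P(T(\gamma^{-1}y))$, taken at $\xi=0$ in the directions $\xi(u_z)$, $z\in F$. To estimate them, take $y$ proportional to $\sum_{x\in F}\tau_xu_x$, with $\tau$ near $\delta_1$. Then
\[
t_z(\gamma^{-1}y)=\frac{\sum_x\tau_x\theta_xr_x}{\sum_x\tau_x\theta_x},\qquad
\theta_x=\frac{K(x,\gamma)}{K(1,\gamma)},\qquad r_x=\frac{K(x,\gamma z)}{K(x,\gamma)}.
\]
The numbers $\theta_x$ and $r_x$ are bounded above and below, uniformly in $\gamma$. Moreover $\log(r_1/r_x)$ is the sum of the $A(e,\gamma g)$ over $e\in[1,x]$ and $g\in[1,z]$. Hence $|r_x-r_1|\le k_3(\gamma)$ for some $k_3\in\Sq$. Each derivative of positive order of $t_z(\gamma^{-1}y)$ at $\tau=\delta_1$ is thus $O(k_3(\gamma))$. By the chain rule, the same holds for $P(T(\gamma^{-1}y))$.
\end{proof}

\subsection{A reproducing formula}

\begin{lemma}[smooth functions control the norm]\label{lem:reproducing}
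If $F$ is large enough, there are a finite set $J$ and a family $(\Phi_{\gamma,j})_{\gamma\in\Gamma,\,j\in J}$, bounded in $C^2(Q)$, such that
\[
\|\lambda\|_\partial^2\le C\sum_{\gamma,j}\lambda(\Phi_{\gamma,j}^\gamma)^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: A partition of unity.}
Let $Y$ be the union of the geodesic segments between orbit points. By the Morse lemma, $Y$ lies within some distance $D$ of the orbit. Put $L=3D+2$, and choose $R$ such that $\dH(u_1,u_z)\le L+D$ implies $|z|\le R$. We claim that for $y\in Y$,
\begin{equation}\label{eq:far}
\dH(y,u_1)>L+D\quad\Longrightarrow\quad t_z(y)\le\tfrac12\ \text{ for some } z \text{ with } |z|\le R.
\end{equation}
Indeed, choose $u_x$ within $D$ of $y$. Then choose $u_z$ within $D$ of the point of $[u_1,u_x]$ at distance $L$ from $u_1$. We get $|z|\le R$ and $\dH(y,u_z)\le\dH(y,u_1)-2$, so $t_z(y)\le2e^{-2}<\frac12$.

Let $\theta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. On $Y$ put
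\[
\sigma_\gamma(y)=\prod_{|z|\le R}\theta(t_z(\gamma^{-1}y)),\qquad \varphi_\gamma=\frac{\sigma_\gamma}{\sum_{\gamma'}\sigma_{\gamma'}}.
\]
By \eqref{eq:far}, $\sigma_\gamma$ is supported within $L+D$ of $u_\gamma$. It equals $1$ wherever $u_\gamma$ is a nearest orbit point. So the denominator is a locally finite sum, and is at least $1$.

Choose $R_1$ such that $\sigma_1\sigma_z=0$ for $|z|>R_1$, and let $F$ be the ball of radius $R+R_1$. For $|z|\le R_1$, the function $\sigma_z=\prod_{|z'|\le R}\theta(t_{zz'}/t_z)$ is a smooth function of $T$. Let $W$ be a smooth positive function on $Q$ that equals $\sum_{|z|\le R_1}\sigma_z$ wherever this sum is at least $1$. Then
\[
\Omega_z=\frac{\sigma_z}{W}\,d\Big(\frac{\sigma_1}{W}\Big)
\]
is a smooth $1$-form on $Q$. Along segments of $Y$, it pulls back under $T$ to $\varphi_z\,d\varphi_1$.

\emph{Step 2: The functions.}
For $|z|\le R_1$, let $\Phi_{\gamma,z}(t)$ be the integral of $\Omega_z$ along the straight segment from $T(u_{\gamma^{-1}})$ to $t$. These functions are bounded in $C^2(Q)$, and
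\[
\Phi_{\gamma,z}^\gamma(x)=\int_{[u_1,u_x]}\varphi_{\gamma z}\,d\varphi_\gamma .
\]
We need one more function. All coordinates of $T(u_1)$ other than $t_1$ exceed $1$. For $x\ne1$, some coordinate of $T(u_x)$ is less than $1$: use $t_x$ if $|x|\le R$, and \eqref{eq:far} otherwise. So there is a smooth $\Phi_*$ on $Q$ such that $\Phi_*^\gamma$ is the indicator function of $\{\gamma\}$. Put $\Phi_{\gamma,*}=\Phi_*$.

\emph{Step 3: The formula.}
Since $\sum\varphi_\gamma=1$ and $\sum d\varphi_\gamma=0$,
\[
\sum_\gamma\big(\varphi_\gamma(u_x)-\varphi_\gamma(u_1)\big)\delta_\gamma=\sum_{\gamma,z}\Phi_{\gamma,z}^\gamma(x)(\delta_\gamma-\delta_{\gamma z}).
\]
Summing against $\lambda$, which has total mass $0$, gives
\[
\lambda=\sum_{\gamma,z}\lambda(\Phi_{\gamma,z}^\gamma)(\delta_\gamma-\delta_{\gamma z})+\sum_{x,\gamma}\lambda(\Phi_*^x)\,\varphi_\gamma(u_x)(\delta_x-\delta_\gamma).
\]
These sums are finite, and each difference of Dirac masses is the boundary of a path of bounded length. Each edge lies on boundedly many of these paths. This gives a chain with boundary $\lambda$ and the required norm.
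\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\psi$ is coercive, apply Proposition~\ref{prop:sufficient}. The resulting actions are convex cocompact because $\psi\asymp d$.

Conversely, after rescaling $\psi$, suppose that $e^\psi$ is of hyperbolic type. Let $\eta>0$. The family of Lemma~\ref{lem:reproducing} is relatively compact in $C^1(Q)$, where polynomials are dense. So there are finitely many polynomials such that each $\Phi_{\gamma,j}$ is within $\eta$ of one of them in $C^1(Q)$. Apply Lemma~\ref{lem:polynomial} to these polynomials and Lemma~\ref{lem:lipschitz} to the remainders. We obtain
\[
\|\lambda\|_\partial^2\le-C_\eta\,\psi(\lambda,\lambda)+C\eta^2\|\lambda\|_\partial^2,
\]
with $C$ independent of $\eta$. Choosing $C\eta^2\le\frac12$ proves coercivity.
\end{proof}

\subsection{Convexity of the tempered part}

\begin{lemma}[small limit sets are tempered]\label{lem:small}
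A convex cocompact action of $\Gamma$ on $\Hyp^\kappa$ with critical exponent less than $2$ defines a point of $\PC_t(\Gamma)$.
\end{lemma}

\begin{proof}
Let $u_x=xo$ be an orbit, and put $\psi(x,y)=\log\langle u_x,u_y\rangle+\one_{x\ne y}$. This kernel is undistorted, and differs from $\log\langle u_x,u_y\rangle$ by a bounded amount. Its exponential is of hyperbolic type. Indeed, it is the Gram kernel of the vectors $(\sqrt{e}\,u_x,\sqrt{e-1}\,\delta_x)$ in the sum of the Minkowski space and a negative definite copy of $\ell^2(\Gamma)$. Here $e=\exp(1)$.

Consider two edges $(x,x')$ and $(y,y')$, and let $r=\dH(u_x,u_y)$. Take null vectors $n_\pm$ at the ends of a geodesic through $u_x$ and $u_y$, with $\langle n_+,n_-\rangle=1$ and $\langle u_x,n_+\rangle=\langle u_x,n_-\rangle$. Let $n_+$ be on the side of $u_y$. For $u\in\{u_x,u_{x'}\}$ and $v\in\{u_y,u_{y'}\}$,
\[
\langle u,v\rangle=\langle u,n_+\rangle\langle v,n_-\rangle+O(1),\qquad \langle u,n_+\rangle\asymp1,\qquad \langle v,n_-\rangle\asymp e^r.
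\]
The leading terms cancel in the mixed second difference of the logarithm. So $A_\psi=O(e^{-r})$ on this pair of edges. Since $r\ge\varepsilon d(x,y)-C$ and the critical exponent is less than $2$, the kernel $\psi$ is tempered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
By Theorem~\ref{thm:criterion}, each $\log K_i$ is coercive. Their convex combinations are undistorted, tempered and coercive, with a common dominating function and a common constant $\beta$. Proposition~\ref{prop:sufficient} gives a single $s$ for all of them. The kernel $\prod K_i^{a_i}$ depends continuously on $(a_i)$, and its length function is $\sum a_i\ell_i$, where $\ell_i$ is that of $K_i$. This proves the first paragraph of the statement.

Lemma~\ref{lem:small} gives the assertion on critical exponents. A convex cocompact action on $\Hyp^3$ that is not cocompact has critical exponent less than $2$ \cite{Sul}. If one such action is cocompact, then $\partial\Gamma$ is a $2$-sphere and all of them are cocompact. They then have the same length function, by Mostow rigidity.
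\end{proof}

\section{Geodesic currents and actions of surface groups}

In this section $\Gamma=\pi_1\Sigma$. We realize it as the Fuchsian group of a regular $4g$-gon, where $g$ is the genus. The vertices of the tiling of $\Hyp^2$ then form an orbit $\Gamma o$, and its $1$-skeleton is a Cayley graph.

\subsection{H\"older currents and product currents}

A \emph{current} is a $\Gamma$-invariant Radon measure $\mu$ on the space of oriented geodesics, identified with pairs of distinct points of $\partial\Hyp^2$. For a geodesic $l$, let $H_l$ be the set of $x\in\Gamma$ such that $xo$ lies strictly to the left of $l$. Put
\[
\psi_\mu(x,y)=\int|\one_{H_l}(x)-\one_{H_l}(y)|\,d\mu(l),\qquad \ell_\mu(\gamma)=\lim_n\tfrac1n\psi_\mu(1,\gamma^n).
\]
Thus $\ell_\mu(\gamma)$ is the intersection number of $\mu$ with $\gamma$ \cite{Bon}, up to a normalizing factor. For $D>0$, let $\mathcal{G}_D(x)$ be the set of geodesics passing within $D$ of $xo$. Put
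\[
m_D(x,y)=\mu(\mathcal{G}_D(x)\cap\mathcal{G}_D(y)).
\]

\begin{definition}[H\"older and product currents]
A current $\mu$ is \emph{H\"older} when, for every $D$, the function $m_D(1,\gamma)$ decays exponentially in $|\gamma|$.

It is a \emph{product current} when it has a density, locally bounded above and away from $0$, with respect to $\nu^-\otimes\nu^+$, where $\nu^\pm$ are finite measures of full support on $\partial\Hyp^2$.
\end{definition}

We do not require currents to be invariant under reversal of orientation.

\begin{lemma}[H\"older currents are tempered]\label{lem:holder}
If $\mu$ is H\"older, then $m_D(1,\cdot)\in\Sq$ for every $D$, and $\psi_\mu$ is tempered.
\end{lemma}

\begin{proof}
If $m_D(1,\gamma)\le Ce^{-2\alpha|\gamma|}$, then
\[
\sum_\gamma e^{\alpha|\gamma|}m_D(1,\gamma)^2\le C\int_{\mathcal{G}_D(1)}\ \sum_{\gamma\,:\,l\in\mathcal{G}_D(\gamma)}e^{-\alpha|\gamma|}\,d\mu(l)<\infty,
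\]
because the inner sum is bounded uniformly in $l$. Moreover, $|A_{\psi_\mu}(e,f)|$ is at most twice the mass of the geodesics meeting both $e$ and $f$.
\end{proof}

\begin{lemma}[product currents are H\"older]\label{lem:product}
A product current is H\"older. Its measures $\nu^\pm$ have no atoms, and $\gamma_*\nu^\pm\asymp\nu^\pm$ for each fixed $\gamma$.
\end{lemma}

\begin{proof}
Let $I,J$ be arcs such that all geodesics of $I\times J$ pass within $D$ of $o$ and of $\gamma o$. By invariance, $\nu^-\otimes\nu^+\asymp\gamma_*\nu^-\otimes\gamma_*\nu^+$ on $I\times J$, with constants depending only on $D$. Hence the restrictions of $\nu^+$ and $\gamma_*\nu^+$ to $J$, once normalized to have mass $1$, are comparable with such constants. Covering the circle by finitely many arcs gives $\gamma_*\nu^+\asymp\nu^+$.

Now fix a ray from $o$. For $j\ge1$, let $J_j$ be the arc cut off by the perpendicular at distance $j$. Let $\gamma_jo$ be an orbit point nearest to the foot of that perpendicular. Let $I$ be the arc cut off by the perpendicular at distance $1$ behind $o$. The geodesics of $I\times J_j$ pass uniformly close to $o$ and to $\gamma_jo$.

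The set $\gamma_j^{-1}(J_j\setminus J_{j+1})$ contains an arc of length bounded below. By full support, its $\nu^+$-mass is bounded below. The first paragraph then gives
\[
\nu^+(J_{j+1})\le(1-\varepsilon)\,\nu^+(J_j),
\]
uniformly in $j$ and in the ray. So $\nu^+(J)\le C|J|^\alpha$ for some $\alpha>0$ and all arcs $J$, where $|J|$ is the visual length from $o$. The same holds for $\nu^-$.

Finally, a geodesic of $\mathcal{G}_D(1)\cap\mathcal{G}_D(\gamma)$ has an endpoint in a fixed arc of length $O(e^{-\dH(o,\gamma o)})$. This gives the exponential decay of $m_D$.
\end{proof}

\subsection{Coercivity of currents}

\begin{theorem}[realization of currents]\label{thm:currents}
Let $\mu$ be a H\"older current with $\mu\ge\mu_0$ for some product current $\mu_0$. Then $\psi=\psi_\mu+\one_{x\ne y}$ is tempered, undistorted and coercive. Hence, for all small $s>0$, the function $s\ell_\mu$ is the length function of a convex cocompact action lying in $\PC_t(\Gamma)$.
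\end{theorem}

\begin{proof}
The kernel $\psi$ is tempered by Lemma~\ref{lem:holder}. Since $\mu_0$ has full support and $\Gamma$ is cocompact, every unit segment is crossed by a set of geodesics of mass bounded below. So $\psi$ is undistorted. For $\lambda$ of total mass $0$,
\[
-\psi(\lambda,\lambda)=2\int\lambda(H_l)^2\,d\mu(l)+\|\lambda\|_2^2 .
\]
It is therefore enough to prove coercivity when $\mu=\mu_0$, which we now assume.

Orient the edges of the tiling equivariantly, and write $\lambda=\partial c$ with $c$ supported on finitely many of these edges. For an oriented path $\tau$ in general position, let $\tau\cdot c$ be the algebraic intersection number. We choose signs so that $l\cdot c=\lambda(H_l)$ for a geodesic $l$. Almost all the paths below are in general position, as $\nu^\pm$ have no atoms.

\emph{Step 1: Modifying the chain by a cycle.}
The faces of the tiling are indexed by $\Gamma$; let $z_\gamma$ be the centre of the face $\gamma$. Choose an arc $I$ so short that the closure of $\gamma I\cup\gamma'I$ is not the whole circle when $\gamma,\gamma'$ are adjacent faces. Let $\nu_\gamma$ be the image under $\gamma$ of the normalized restriction of $\nu^-$ to $I$. Put
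\[
U(\gamma)=\int[\xi,z_\gamma]\cdot c\ \,d\nu_\gamma(\xi).
\]
Fix a closed arc $J$ disjoint from the closure of $I$. If the ray $[\xi,z_\gamma]$ meets the support of $c$, then every geodesic from $\xi$ to $\gamma J$ lies in $\mathcal{G}_{D'}(1)\cap\mathcal{G}_{D'}(\gamma)$, for some $D'$ depending on $c$. By the product structure, $|U(\gamma)|\le C_c\,m_{D'}(1,\gamma)$. So $U\in\ell^2(\Gamma)$.

For an edge $e$, let $\gamma,\gamma'$ be the adjacent faces, ordered so that $[z_\gamma,z_{\gamma'}]\cdot c=c(e)$ for all chains $c$. Put
\[
c'(e)=c(e)+U(\gamma)-U(\gamma').
\]
Up to sign, $c'-c$ is the boundary of the square-summable $2$-chain $U$. So it lies in $Z$, and $\|\lambda\|_\partial\le\|c'\|_2$.

\emph{Step 2: Comparing with geodesics.}
Choose, equivariantly in $e$, an arc $J_e$ at positive distance from $\gamma I\cup\gamma'I$. Let $\xi,\xi',\zeta$ be independent random points whose laws are $\nu_\gamma$, $\nu_{\gamma'}$, and the normalized restriction of $\gamma_*\nu^+$ to $J_e$. Consider the broken geodesics
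\[
\tau_1=(\xi,z_\gamma,\zeta),\qquad \tau_2=(\xi',z_{\gamma'},z_\gamma,\zeta).
\]
Then $c'(e)$ is the expectation of $\tau_1\cdot c-\tau_2\cdot c$.

Let $l_i$ be the geodesic with the same endpoints as $\tau_i$. There are finitely many orbits of edges. So Lemma~\ref{lem:product} gives uniform $C$ and $D$ such that:
\begin{itemize}
\item the law of $l_i$ is at most $C$ times the restriction of $\mu$ to $\mathcal{G}_D(e^-)$;
\item the path $\tau_i$ lies in the $D$-neighbourhood of $l_i$.
\end{itemize}
The difference $\tau_i-l_i$ bounds at most two geodesic triangles, contained in that convex neighbourhood. Therefore $|\tau_i\cdot c-\lambda(H_{l_i})|$ is at most twice the sum of the $|\lambda(y)|$ over those $y$ with $l_i\in\mathcal{G}_D(y)$. Taking expectations,
\begin{equation}\label{eq:cprime}
|c'(e)|\le C\int_{\mathcal{G}_D(e^-)}|\lambda(H_l)|\,d\mu(l)+C\sum_ym_D(e^-,y)|\lambda(y)| .
\end{equation}

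\emph{Step 3: Summing over the edges.}
By Lemmas~\ref{lem:holder} and~\ref{lem:RD}, the matrix $m_D$ is bounded on $\ell^2(\Gamma)$. It is the Gram matrix of the indicator functions of the sets $\mathcal{G}_D(x)$ in $L^2(\mu)$. So the map sending $\Phi$ to $(\int_{\mathcal{G}_D(x)}\Phi\,d\mu)_{x\in\Gamma}$ is bounded from $L^2(\mu)$ to $\ell^2(\Gamma)$. Now \eqref{eq:cprime} gives
\[
\|c'\|_2^2\le C\int\lambda(H_l)^2\,d\mu(l)+C\|\lambda\|_2^2,
\]
which proves coercivity. The last assertion follows from Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Hitchin representations and negatively curved metrics}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Theorem~\ref{thm:currents} and Corollary~\ref{cor:convex}, it suffices to show that the functions in items 1 and 2 come from product currents.

\emph{Hitchin representations.}
By \cite{Lab06}, the representation has a continuous equivariant curve of flags $(\xi^1,\dots,\xi^{n-1})$, whose flags at distinct points are transverse. It has the Frenet property that $\xi^1(x)+\xi^1(z)$ tends to $\xi^2(x_0)$ as distinct points $x,z$ tend to $x_0$. The same applies to the contragredient representation, whose curve of lines is the annihilator of $\xi^{n-1}$.

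Locally, choose continuous unit vectors $v_x\in\xi^1(x)$ and unit linear forms $\phi_y$ with kernel $\xi^{n-1}(y)$. Labourie's cross-ratio \cite{Lab07} is
\[
\mathbf{b}(x,y,z,t)=\frac{\phi_y(v_x)\,\phi_t(v_z)}{\phi_y(v_z)\,\phi_t(v_x)} .
\]
There is a current $\mu$ giving mass $|\log\mathbf{b}(x,y,z,t)|$ to each box $[x,z]\times[y,t]$, and $\ell_\mu$ is proportional to the Hilbert length function \cite[\S4]{BCLS}; see also \cite{MZ}. We have
\[
\mathbf{b}-1=\frac{(\phi_y\wedge\phi_t)(v_x\wedge v_z)}{\phi_y(v_z)\,\phi_t(v_x)} .
\]
Let $x,z$ tend to $x_0$, and let $y,t$ tend to $y_0\ne x_0$. The plane spanned by $v_x,v_z$ tends to $\xi^2(x_0)$. The plane spanned by $\phi_y,\phi_t$ tends to the annihilator of $\xi^{n-2}(y_0)$. By transversality, the pairing between these limit planes is non-degenerate. Hence, for all boxes in a neighbourhood of $(x_0,y_0)$,
\[
\mu([x,z]\times[y,t])\asymp|v_x-v_z|\,|\phi_y-\phi_t| .
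\]
Additivity of $\mu$ shows that both curves are rectifiable, and that their arc lengths are locally comparable to their chords. So $\mu$ is a product current, with the arc length measures as $\nu^\pm$.

\emph{Negatively curved metrics.}
The intersection numbers of the Liouville current are the lengths of the closed geodesics \cite{Ota}. The Liouville measure is the Gibbs measure of a H\"older potential \cite[Theorem 7.2]{PPS}. The current of such a Gibbs measure has a positive continuous density with respect to the product of two finite Patterson measures of full support \cite[Chapter 3]{PPS}. So it is a product current.
\end{proof}

\begin{remark}[adding H\"older currents]
The hypothesis of Theorem~\ref{thm:currents} is stable under adding any H\"older current. In particular, every H\"older current is realized up to scale after adding an arbitrarily small multiple of a Liouville current.
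\end{remark}

\section{The obstruction in high dimension}\label{sec:obstruction}

The idea is that a realization of $a_1\ell_1+a_2\ell_2$ forces an inequality that bounds the mixed moments of a measure on $\partial\Gamma$ by its energies in the two limit sets. We violate this inequality with a sum of many small measures whose unmixed moments vanish.

\subsection{Powers of Euclidean distances}

\begin{lemma}[a positive complement]\label{lem:complement}
Let $0<a<1$, let $B\subset\R^m$ be bounded, and put $N(X,X')=|X-X'|^{2a}$. There are $C,\varepsilon>0$ such that $C-N(X,X')-\varepsilon\,X\cdot X'$ is of positive type on $B$.
\end{lemma}

\begin{proof}
For a finitely supported measure $\lambda_0$ of total mass $0$, the energy $\mathcal{E}=-N(\lambda_0,\lambda_0)$ is a fixed positive multiple of $\int|\hat\lambda_0(\zeta)|^2|\zeta|^{-m-2a}d\zeta$. By the Cauchy--Schwarz inequality, $\lambda_0(\varphi)^2\le C_\varphi\mathcal{E}$ for every smooth compactly supported $\varphi$.

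Fix $X_0$ outside the closure of $B$. Given a finitely supported $\lambda$ on $B$ with total mass $M$, put $\lambda_0=\lambda-M\delta_{X_0}$. On $B\cup\{X_0\}$, the function $N(\cdot,X_0)$ and the coordinate functions agree with smooth compactly supported functions. Therefore
\[
-N(\lambda,\lambda)=\mathcal{E}-2M\lambda_0(N(\cdot,X_0))\ge\tfrac12\mathcal{E}-CM^2,
\qquad |\lambda(X)|^2\le C(\mathcal{E}+M^2).
\]
The lemma follows from these two inequalities.
\end{proof}

\subsection{Measures with vanishing moments}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that some action on $\Hyp^\kappa$ has length function $a_1\ell_1+a_2\ell_2$. Taking a power $t\le 1$ of its kernel \cite{MP}, we may assume $a_1,a_2<1$. Put $m_i=n_i-1$.

\emph{Step 1: A kernel of conditionally negative type.}
Up to an additive constant, the length function is bounded below by a positive multiple of the word length of conjugacy classes. For a hyperbolic group, this implies that the orbit map is a quasi-isometric embedding \cite{DGLM}. So the action has a continuous injective boundary map.

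On quadruples of fixed points of two loxodromic elements, the logarithm of the cross-ratio is a limit of linear combinations of lengths \cite[\S1.4]{DS}. Such quadruples are dense. Hence the cross-ratio induced on $\partial\Gamma$ is the product of those of $\rho_1$ and $\rho_2$, raised to the powers $a_1$ and $a_2$.

Fix $\infty\in\partial\Gamma$, and send it to infinity in upper half-space models of the three spaces. This gives maps $X_i\colon\partial\Gamma\setminus\{\infty\}\to\R^{m_i}$, and a map $X$ into a Hilbert space. Put $N_i(x,y)=|X_i(x)-X_i(y)|^{2a_i}$. The equality of cross-ratios says that $|X(x)-X(y)|^2$ is a constant multiple of $N_1N_2$. So $N_1N_2$ is of conditionally negative type.

On a compact subset of $\partial\Gamma\setminus\{\infty\}$, write $N_i=C_i-P_i$, where $P_i-\varepsilon X_i\cdot X_i'$ is of positive type by Lemma~\ref{lem:complement}. For $\lambda$ of total mass $0$, the inequality $(N_1N_2)(\lambda,\lambda)\le0$ reads
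\[
(P_1P_2)(\lambda,\lambda)\le C_2P_1(\lambda,\lambda)+C_1P_2(\lambda,\lambda).
\]
Let $X_i^1$ be the first coordinate of $X_i$. By Schur's product theorem, we deduce
\begin{equation}\label{eq:mixed}
\lambda(X_1^1X_2^1)^2\le C\big(|N_1(\lambda,\lambda)|+|N_2(\lambda,\lambda)|\big).
\end{equation}
Here $C$ depends only on the compact set containing the support of $\lambda$.

\emph{Step 2: Many orbit points at the same pair of scales.}
Choose $\eta>0$ with $h>2+2\eta$. The series defining $h$ diverges at $2+2\eta$. So there are infinitely many pairs of integers $(t_1,t_2)$ for which at least $e^{(2+\eta)(t_1+t_2)}$ elements $\gamma$ satisfy $t_i\le d_i(\gamma)<t_i+1$ for $i=1,2$.

Take two points of $\partial\Gamma$ with disjoint neighbourhoods in $\Gamma\cup\partial\Gamma$. For one of these points and infinitely many of the pairs, at least half of the elements avoid its neighbourhood. Take that point as $\infty$ in Step 1. For each such pair, let $\mathcal{T}$ be the set of elements retained, so that
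\begin{equation}\label{eq:many}
|\mathcal{T}|\ge\tfrac12e^{(2+\eta)(t_1+t_2)}.
\end{equation}
Put $r_i=e^{-t_i}$. For $\gamma\in\mathcal{T}$, write $\rho_i(\gamma)o_i=(c_i(\gamma),y_i(\gamma))$ in the upper half-space. These points lie in a fixed bounded Euclidean set, so $y_i(\gamma)\asymp r_i$. By properness of the action, each ball of radius $r_i$ contains $c_i(\gamma)$ for boundedly many $\gamma\in\mathcal{T}$.

\emph{Step 3: One measure for each orbit point.}
Let $n=m_1+m_2+2$. We claim that for each $\gamma\in\mathcal{T}$ there is a finitely supported signed measure $\lambda_\gamma$ on $\partial\Gamma\setminus\{\infty\}$, of uniformly bounded total variation, such that:
\begin{enumerate}
\item on its support, $|X_i-c_i(\gamma)|\le Cr_i$ for $i=1,2$;
\item it vanishes on polynomials of degree less than $n$ in $X_1$ alone, and on those in $X_2$ alone;
\item $\lambda_\gamma(X_1^1X_2^1)=y_1(\gamma)y_2(\gamma)$.
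\end{enumerate}

To see this, consider the normalized coordinates $x\mapsto(X_i(\gamma x)-c_i(\gamma))/y_i(\gamma)$. They come from isometries onto the upper half-spaces that send $o_i$ to $(0,1)$ and a common point $\gamma^{-1}\infty$ of $\partial\Gamma$ to infinity. The set of all pairs of isometries with these properties, for any common point of $\partial\Gamma$, is compact.

The image of $\partial\Gamma$ in the product of the two boundary spheres is Zariski dense. Indeed, its Zariski closure is invariant under $\SO^\circ(n_1,1)\times\SO^\circ(n_2,1)$, which is transitive. It also has no isolated point. So, for each pair of isometries, no non-zero polynomial in the two sets of coordinates vanishes on $\partial\Gamma$ minus the point sent to infinity.

Hence there is a finite set on which evaluation is injective for polynomials of degree less than $n$. A measure on this set can be given arbitrary moments of these degrees. The same finite set works for nearby pairs of isometries, with uniform bounds on the coordinates and on the measure. By compactness, the bounds are uniform over all pairs.

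Prescribe the moment of the product of the two first normalized coordinates to be $1$, and all other moments of degree less than $n$ to be $0$. Pushing forward by $\gamma$ gives $\lambda_\gamma$.

\emph{Step 4: Contradiction.}
Put $\lambda=\sum_{\gamma\in\mathcal{T}}\lambda_\gamma$. It has total mass $0$, and is supported in a compact set independent of $(t_1,t_2)$. By property 3,
\[
\lambda(X_1^1X_2^1)\ge\varepsilon|\mathcal{T}|\,r_1r_2 .
\]
Properties 1 and 2 give
\[
|N_i(\lambda_\gamma,\lambda_{\gamma'})|\le Cr_i^{2a_i}\Big(1+\frac{|c_i(\gamma)-c_i(\gamma')|}{r_i}\Big)^{2a_i-2n}.
\]
When the centres are within a large constant multiple of $r_i$, this follows from the size of the supports. Otherwise it follows from Taylor's formula at order $n$ in each variable.

Since $2n-2a_i>m_i$, the sum of these terms over $\gamma'$ is bounded. So $|N_i(\lambda,\lambda)|\le C|\mathcal{T}|$. Now \eqref{eq:mixed} gives $|\mathcal{T}|\le Ce^{2(t_1+t_2)}$, which contradicts \eqref{eq:many} for large $t_1+t_2$.
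\end{proof}

\begin{example}[a lattice and its bending]\label{eg:bending}
Let $M$ be a closed orientable hyperbolic manifold of dimension $n\ge6$ containing an embedded two-sided totally geodesic hypersurface. Such manifolds exist in every dimension. Let $\rho_1$ be its holonomy, and let $\rho_2$ be the action on $\Hyp^{n+1}$ obtained by bending along the hypersurface through a small non-zero angle \cite{JM}. Then $\rho_2$ is convex cocompact.

The fundamental group of each complementary piece is Zariski dense in a conjugate of $\SO^\circ(n,1)$, and adjacent pieces give different conjugates. So the Zariski closure of the image of $\rho_2$ contains $\SO^\circ(n+1,1)$. The Lie algebras $\mathfrak{so}(n,1)$ and $\mathfrak{so}(n+1,1)$ are simple and non-isomorphic. By Goursat's lemma, the pair $(\rho_1,\rho_2)$ satisfies the density hypothesis of Theorem~\ref{thm:obstruction}.

The bent map $\Hyp^n\to\Hyp^{n+1}$ is equivariant and $1$-Lipschitz, so $d_2\le d_1$ for corresponding base points. Therefore $h\ge(n-1)/2>2$. No function $a_1\ell_1+a_2\ell_2$ with $a_1,a_2>0$ is the length function of an action on a real hyperbolic space.
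\end{example}

\end{document}
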